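\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\df}{\textit}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\tp}{\operatorname{top}}

\title{Box Representations of Map Graphs in 4D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map graph records which countries of a map touch, where touching in a single point counts and any number of countries may meet at a point. We ask how many dimensions are needed to represent such a graph by intersections of axis-aligned boxes. The best previous bound grows linearly with the number of countries that meet at a point. We show that four dimensions suffice for every planar map, which is best possible. Equivalently, the maximum separation dimension of a planar hypergraph is four. The construction represents each 3-connected piece of the map by means of a Schnyder wood and inserts the pieces into reserved frames. We then determine the maximum boxicity of map graphs on surfaces of Euler genus $g$ up to a constant factor: it is $\Theta(g/\log g)$.
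\end{abstract}

\section{Introduction}

A \df{box representation} of a graph assigns a closed axis-aligned box in $\R^k$ to each vertex, so that two boxes meet exactly when their vertices are adjacent. The least possible $k$ is the \df{boxicity} of the graph~\cite{Rob69}. Such a representation describes a vertex by $2k$ numbers and reduces adjacency to comparing them, so it is natural to ask which classes of graphs can be represented in a fixed dimension.

Much is known for graphs drawn without crossings. Outerplanar graphs have boxicity at most two~\cite{Sch84}, and Thomassen proved that planar graphs have boxicity at most three~\cite{Tho86}. For graphs of Euler genus $g$, Esperet and Joret~\cite{EJ13} gave a linear bound, Esperet~\cite{Esp16} improved it, and Scott and Wood~\cite{SW20} showed that the maximum is $\Theta(\sqrt{g\log g})$.

Planar graphs describe countries that share a stretch of border. If countries that share only a point are also adjacent, we obtain the \df{map graphs} of Chen, Grigni and Papadimitriou~\cite{CGP02}. These contain arbitrarily large cliques, and they include the planar graphs and the optimal 1-planar graphs. Scott and Wood~\cite{SW20} bounded boxicity in terms of layered treewidth. With a theorem of Dujmovi\'c, Eppstein and Wood~\cite{DEW17}, this gives boxicity $\Oh((g+1)d)$ for a map on a surface of Euler genus $g$ in which at most $d$ countries meet at a point. We know of no earlier bound independent of $d$, even in the plane. Our first result determines the exact maximum in the plane.

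\begin{theorem}\label{thm:plane}
Every map graph in the plane has boxicity at most $4$, and some have boxicity exactly~$4$.
\end{theorem}

The theorem has a useful reading for hypergraphs. The \df{separation dimension} of a hypergraph is the least number of linear orders of its vertices such that, for any two disjoint hyperedges, some order puts one entirely before the other. Basavaraju et al.~\cite{BCGMR14} proved with Schnyder's drawings that planar graphs have separation dimension at most three. One more order suffices for hyperedges of any size.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item The maximum separation dimension of a hypergraph with a planar incidence graph is $4$.
\item The maximum boxicity of an optimal 1-planar graph is $4$. Deleting any one vertex from such a graph leaves a graph of boxicity at most $3$.
\end{enumerate}
\end{corollary}

Our method comes from the work of Alam et al.~\cite{AEKPTU15} on contact representations in 3D. They obtain coordinates for a 3-connected plane graph from three ordered path partitions compatible with a Schnyder wood. They then handle separating 4-cycles by reserving a \df{frame} for each of them and filling it recursively, as had been done for separating triangles in~\cite{Tho86,FF11}. We follow the same plan. Our separating 4-cycles pass through two countries and two points. The new difficulty is that arbitrarily many countries on both sides of the cycle may contain those points. Boxes of the inner part must therefore leave their frame and meet exactly the right boxes of the outer part. Four dimensions give room for this: each of the two countries gets an axis, and the other two axes lead to the points.

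On other surfaces, map graphs need far more dimensions than embedded graphs do, but the dependence on $d$ disappears there as well.

\begin{theorem}\label{thm:genus}
The maximum boxicity of a map graph on a surface of Euler genus $g$ is $\Theta(g/\log g)$ as $g\to\infty$. In particular, it is finite for every $g$.
\end{theorem}

For the upper bound we delete $\Oh(g)$ points and countries, so that Theorem~\ref{thm:plane} applies to any few consecutive breadth-first layers. We then sort the countries by how strongly they are attached to the deleted set. Both the layering and this sorting have counterparts in~\cite{Esp16,SW20}.

\section{Preliminaries}

Section~\ref{sec:maps} translates maps into hypergraphs and plane graphs. Section~\ref{sec:schnyder} provides coordinates for 3-connected plane graphs, and Section~\ref{sec:subst} recalls how the other plane graphs are assembled.

For a nonempty compact set $A\subseteq\R^k$, let $\hull(A)$ be the smallest axis-aligned box containing $A$; it may be degenerate. Let $\tp(A)$ be the corner of this box with the largest coordinates. For points $x$ and $y$, we write $x\le y$ if $x_i\le y_i$ for every $i$.

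\subsection{Maps, Hypergraphs and Separating Orders}\label{sec:maps}

A \df{hypergraph} $H$ consists of a finite set $U$ of \df{points} and a finite family of nonempty subsets of $U$, which we call \df{countries}. Its \df{incidence graph} is the bipartite graph joining each country to its points. A graph is a map graph on a given surface exactly when it is the intersection graph of the countries of a hypergraph whose incidence graph embeds in that surface~\cite{CGP02,DEW17}. We take this as the definition.

A linear order of $U$ \df{separates} two countries if all points of one precede all points of the other. Let $\pi(H)$ be the separation dimension of $H$. It equals the boxicity of the intersection graph of the countries~\cite{BCGMR14}. Indeed, $k$ orders place the points in $\R^k$, and the hulls of the countries form a box representation. Conversely, pairwise intersecting boxes have a common point. We can therefore place each point of $U$ in the boxes of all its countries and sort along each axis.

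\begin{lemma}\label{lem:faces}
Let $H$ be a hypergraph with a planar incidence graph and at least one country. There is a 2-connected plane graph with a distinct face for each country, such that two of these faces share a vertex if and only if their countries intersect.
\end{lemma}
\begin{proof}
Draw the incidence graph in the plane. Surround the star of each country by a simple closed curve that passes through its points and otherwise stays close to the star. The open discs bounded by these curves are disjoint, and two curves meet only in common points of their countries. Put two new vertices on each arc between consecutive points. The curves now form a plane graph in which every country is a face bounded by a cycle.

If this graph is disconnected, add an edge inside a face incident to two components. If it has a cut vertex, take two consecutive edges at that vertex from different blocks, and join their other ends through the face between them. In both cases the face used is not bounded by a cycle, so it is not a country. Repeating these steps makes the graph 2-connected.
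\end{proof}

\subsection{Schnyder Woods and Ordered Path Partitions}\label{sec:schnyder}

Let $K$ be a simple 3-connected plane graph. Its faces are bounded by induced cycles, and two faces that share an edge have no common vertices besides its ends. Choose three vertices $r_1,r_2,r_3$ on the outer face.

A \df{Schnyder wood} directs each edge of $K$ in one or both directions and gives each direction a color from $\{1,2,3\}$, with different colors on the two directions of an edge. Every vertex has one outgoing edge of each color; at $r_i$, the one of color $i$ is a half-edge into the outer face. Following color $i$ from a vertex $v$ gives a path $P_i(v)$ to $r_i$, whose second vertex is the \df{$i$-parent} of $v$. A Schnyder wood exists and has the following properties~\cite{Fel01,FZ08}, where $\{i,j,k\}=\{1,2,3\}$.

\begin{enumerate}[(S1)]
\item The three paths from $v$ meet only in $v$. They divide the inner faces among three closed regions $D_1(v),D_2(v),D_3(v)$, where $D_i(v)$ lies between $P_j(v)$ and $P_k(v)$.
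\item If $u\in D_i(v)$, then $D_i(u)\subseteq D_i(v)$.
\item The outgoing edges divide the neighborhood of $v$ into three angles. Every edge strictly inside the angle between colors $j$ and $k$ is directed towards $v$ in color $i$.
\end{enumerate}

Ordered path partitions were introduced by Badent, Brandes and Cornelsen~\cite{BBC11}. Alam et al.~\cite[Section~2.2]{AEKPTU15} show that every Schnyder wood has a \df{compatible} one for each color $i$. Writing $\ell_i(v)$ for the level of $v$ in that partition, we have the following.

\begin{enumerate}[(L1)]
\item The level sets of $\ell_i$ are the maximal paths, possibly single vertices, whose edges carry both colors $j$ and $k$.
\item The function $\ell_i$ strictly increases along color $i$, and does not increase along colors $j$ and $k$.
\item The $i$-parent of a vertex $v\ne r_i$ has a larger value of $\ell_i$ than every other neighbor of $v$.
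\end{enumerate}

The next lemma is a rooted form of the Brightwell--Trotter theorem~\cite{BT93}. It also follows from the rigid orthogonal surfaces of~\cite{Mil02,FZ08}. We derive it from the levels.

\begin{lemma}\label{lem:levels}
The vertex $r_i$ is the unique maximum of $\ell_i$. For every inner face $f$ and every vertex $w$ not on $f$, there is a color $i$ such that $\ell_i(w)>\ell_i(v)$ for all vertices $v$ of $f$.
\end{lemma}
\begin{proof}
The first statement follows from (L2). If $u\in D_i(v)$, then $P_i(u)$ meets $P_j(v)\cup P_k(v)$, so (L2) also gives
\begin{equation}\label{eq:mono}
\ell_i(u)\le \ell_i(v)\qquad\text{for all vertices }u\in D_i(v).
\end{equation}
Choose $i$ with $f\subseteq D_i(w)$. By~\eqref{eq:mono} we are done unless $f$ meets the level path of $\ell_i$ that contains $w$. In that case, let $u$ be a vertex of $f$ on this path closest to $w$, and let $u'$ be the next vertex towards $w$. The subpath from $u$ to $w$ is directed in one color $j\ne i$, and its reverse in the third color $k$. Thus $u'$ is the $j$-parent of $u$, and $\ell_j(u')\le\ell_j(w)$. Moreover $D_i(u)=D_i(w)$ by (S2), so $f$ lies in the angle between colors $j$ and $k$ at $u$.

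Of the two edges of $f$ at $u$, let $uc$ be the one nearer to $uu'$ within this angle. Since $u'$ is not on $f$, the edge $uc$ lies strictly inside the angle, and $u$ is the $i$-parent of $c$ by (S3). At $u$, the path $P_i(c)$ has $f$ on one side and $uu'$ on the other. The edge $uu'$ lies in $D_k(u)$, which is contained in $D_k(c)$ by (S2). Hence $f\subseteq D_j(c)$. By~\eqref{eq:mono} and (L3), every vertex $v$ of $f$ satisfies
\[
\ell_j(v)\le\ell_j(c)<\ell_j(u')\le\ell_j(w).\qedhere
\]
\end{proof}

Lemma~\ref{lem:levels} separates a face from a single vertex. The following observation, which is special to three dimensions, lets us separate a face from another face.

\begin{lemma}\label{lem:pigeon}
Let $A,B\subseteq\R^3$ be finite sets whose hulls meet. Then some point of $B$ is at most $\tp(A)$, or some point of $A$ is at most $\tp(B)$.
\end{lemma}
\begin{proof}
After exchanging $A$ and $B$ if necessary, $\tp(B)$ is at most $\tp(A)$ in two coordinates. Take a point of $B$ that is smallest in the remaining coordinate. Since the hulls meet, it is at most $\tp(A)$ in that coordinate too.
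\end{proof}

\subsection{Substitutions}\label{sec:subst}

We allow parallel edges in 2-connected plane graphs, but no loops. The smallest such graph is the \df{digon}, with two vertices and two edges. A \df{piece} is a plane graph that is a triangle, a set of three parallel edges, or simple and 3-connected.

Let $e=pq$ be an edge of a 2-connected plane graph $M$, and let $K$ be a piece with a distinguished edge $e_0$. To \df{substitute} $K$ for $e$, identify the ends of $e_0$ with $p$ and $q$, and draw $K-e_0$ in place of $e$. The two faces of $K$ at $e_0$ merge with the two faces of $M$ at $e$. The next lemma is the plane form of the decomposition into 3-connected components~\cite{Tut66}.

\begin{lemma}\label{lem:decomp}
Every 2-connected plane graph arises from the digon by a sequence of substitutions.
\end{lemma}
\begin{proof}
Suppose that $M$ is not the digon. Consider the closed discs on the sphere whose boundary meets $M$ in exactly two vertices, and which contain at least two but not all edges. One exists, since we may exclude a single edge. Choose one with the fewest edges, and let $K$ consist of its contents and a new edge $e_0$ joining the two boundary vertices. Then $K$ is 2-connected.

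If $K$ is not a piece, it has at least four edges, and it has parallel edges or a 2-vertex cut. Some closed curve therefore meets $K$ in just two vertices and has at least two edges on each side. The side without $e_0$ contradicts the choice of the disc. So $K$ is a piece. Replace the contents of the disc by one edge and apply induction.
\end{proof}

\section{Representations of Map Graphs in the Plane}

This section proves Theorem~\ref{thm:plane} and Corollary~\ref{cor:main}. We define a representation that keeps a frame at every edge, show that a piece can be inserted into a frame once it has a suitable model, and construct the models.

\subsection{Framed Representations}

Let $M$ be a 2-connected plane graph. Its vertices and edges are called \df{sites}. A \df{cell} is a set of sites of one of two kinds:
\begin{enumerate}[(i)]
\item a face, viewed as the set of all vertices and edges on its boundary;
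\item an \df{edge cell} $\{e\}\cup S$, where $e$ is an edge and $S$ is any subset of its two ends.
\end{enumerate}
The edge cell $\{e\}\cup S$ stands for a future face that will be created at $e$ and will contain exactly the ends in $S$.

Assign a point $\varphi(s)\in\R^4$ to each site $s$, and a full-dimensional box $R(f)$ to each face $f$. For an edge cell $c$, put $R(c)=\hull(\varphi(c))$. This assignment is a \df{framed representation} if the following hold.

\begin{enumerate}[(F1)]
\item The box of each face contains the points of all its sites.
\item Disjoint cells have disjoint boxes.
\item Let $e=pq$ be an edge with incident faces $a$ and $b$. Then $\varphi(e)$ lies in the relative interior of a facet of $R(a)$ and in the relative interior of a facet of $R(b)$. These facets are perpendicular to different axes, and neither contains $\varphi(p)$ or $\varphi(q)$. On each of the other two axes, $\varphi(e)$ lies strictly between $\varphi(p)$ and $\varphi(q)$.
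\end{enumerate}

The frame of $e$ is a small cube centered at $\varphi(e)$. Its contents will be a copy of the following object. Let $Q=[-1,1]^4$, and let $K$ be a piece with distinguished edge $e_0=pq$ and incident faces $a$ and $b$. Discard the site $e_0$ and its edge cells. A \df{model} of $K$ is an assignment of points and boxes in $Q$ to the remaining sites and to the faces that satisfies (F1)--(F3) and
\begin{align*}
\varphi(p)&=(1,-1,-1,-1), & R(a)&=Q\cap\{x_4\le0\},\\
\varphi(q)&=(-1,1,-1,-1), & R(b)&=Q\cap\{x_3\le0\},
\end{align*}
with all other sites in the interior of $Q$.

\begin{lemma}\label{lem:insert}
Let $M'$ arise from $M$ by substituting $K$ for an edge $e=pq$ with incident faces $a$ and $b$. If $M$ has a framed representation and $K$, with the corresponding labels, has a model, then $M'$ has a framed representation.
\end{lemma}
\begin{proof}
Move $\varphi(e)$ to the origin. By (F1) and (F3), we can permute and reflect the axes so that $R(a)\subseteq\{x_4\le0\}$ and $R(b)\subseteq\{x_3\le0\}$, and so that the coordinates of $\varphi(p)$ and $\varphi(q)$ have the strict signs $(+,-,-,-)$ and $(-,+,-,-)$. Enlarge the representation by a large factor. We may then assume that:
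\begin{enumerate}[(a)]
\item $R(a)\cap Q=Q\cap\{x_4\le0\}$ and $R(b)\cap Q=Q\cap\{x_3\le0\}$;
\item all coordinates of $\varphi(p)$ and $\varphi(q)$ have absolute value at least $1$;
\item for each $S\subseteq\{p,q\}$, the box $\hull(Q\cup\varphi(S))$ misses the box of every cell of $M$ disjoint from $\{e\}\cup S$.
\end{enumerate}
Property (c) follows from (F2), because disjoint closed boxes have positive distance.

Keep all old points and face boxes, except for the point of $e$. Give each new site its point in the model. Give each new face the hull of its box in the model and of those among $\varphi(p),\varphi(q)$ whose vertices lie on it. Then (F1) holds; for $a$ and $b$ this uses (a).

Let $\kappa\colon\R^4\to Q$ replace each coordinate by the nearest number in $[-1,1]$. This map commutes with taking hulls, and by (b) it sends $\varphi(p)$ and $\varphi(q)$ to their positions in the model. So it sends the box of each new cell, and the boxes of $a$ and $b$, to the corresponding boxes of the model.

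We check (F2) for two disjoint cells of $M'$, counting $a$ and $b$ as old cells. If both are old, they were disjoint in $M$ and their boxes have not changed. If one is new and the other is new, $a$ or $b$, then the images of their boxes under $\kappa$ are disjoint, and so are the boxes. Finally, let $c$ be new, let $d\ne a,b$ be old, and put $S=c\cap\{p,q\}$. Then $d$ is disjoint from $\{e\}\cup S$ and $R(c)\subseteq\hull(Q\cup\varphi(S))$, so (c) applies.

Condition (F3) is unchanged for old edges. A new edge has its point in the interior of $Q$. Within $Q$, the boxes of its faces coincide with those of the model, since $\kappa(R)=R\cap Q$ for every box $R$ that meets $Q$. Its coordinates also compare with those of its ends as they do in the model. Thus it inherits (F3).
\end{proof}

\subsection{Construction of the Models}

We begin with the two small pieces.

\begin{lemma}\label{lem:small}
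The triangle and the piece with three parallel edges have models.
\end{lemma}
\begin{proof}
For the triangle $pqv$, put
\[
\varphi(pv)=(\tfrac12,-\tfrac12,0,0),\qquad
\varphi(v)=(0,0,-\tfrac12,-\tfrac12),\qquad
\varphi(vq)=(-\tfrac12,\tfrac12,0,0).
\]
Conditions (F1) and (F3) are immediate. Both faces contain every site. On the first axis the sites appear in the order $q,vq,v,pv,p$, in which every edge cell is consecutive. This gives (F2).

For three parallel edges, let $f$ be the third face. Let $e_1$ lie between $a$ and $f$, and let $e_2$ lie between $f$ and $b$. Put
\[
R(f)=[-1,1]^2\times[-1,\tfrac12]^2,\qquad
\varphi(e_1)=(\tfrac12,\tfrac12,\tfrac12,0),\qquad
\varphi(e_2)=(0,0,0,\tfrac12).
\]
Then (F1) holds, and so does (F3), with facets perpendicular to the third and fourth axes. The third axis separates $\{e_1\}$ from every cell disjoint from it, and the fourth does the same for $\{e_2\}$. The first axis separates $\{e_1,p\}$ from $\{e_2,q\}$, and the second separates $\{e_1,q\}$ from $\{e_2,p\}$. There are no other disjoint pairs.
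\end{proof}

\begin{lemma}\label{lem:rigid}
Every simple 3-connected piece $K$ has a model, for any choice of $e_0$ and any labeling of its ends and incident faces.
\end{lemma}
\begin{proof}
Add a vertex $r$ inside $a$ and join it to all vertices of $a$. The resulting graph $K^+$ is 3-connected. Take the triangle $pqr$ as its outer face. Every face of $K$ other than $a$ is an inner face of $K^+$, and every edge of $K-e_0$ lies on two inner faces of $K^+$. We first place the sites in three dimensions, ignoring $a$.

\medskip\noindent\textbf{Vertices.}
Take the levels of Section~\ref{sec:schnyder} for $K^+$ with $(r_1,r_2,r_3)=(p,q,r)$. Put $\psi(p)=(1,-1,-1)$ and $\psi(q)=(-1,1,-1)$. For each $i$, give the other vertices pairwise distinct coordinates $\psi_i$ in $(-1,1)$, preserving all strict inequalities of $\ell_i$ among them. For an inner face $f$, let $\tp(f)$ be the coordinatewise maximum of $\psi$ over its vertices. Then
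\begin{equation}\label{eq:closed}
\psi(w)\le\tp(f)\quad\text{if and only if $w$ is a vertex of $f$.}
\end{equation}
Indeed, suppose that $w$ is not on $f$. If $w=p$ or $w=q$, the first or second coordinate violates the inequality. Otherwise take the color $i$ from Lemma~\ref{lem:levels}. The vertex $r_i$ is not on $f$, so any of $p,q$ that lies on $f$ has $i$-th coordinate $-1$. Hence $\psi_i(w)>\tp_i(f)$.

\medskip\noindent\textbf{Edges.}
Let $e=uv$ be an edge of $K-e_0$. For each face $f\ne a$ of $K$ at $e$, let $f'$ be the other face of $K^+$ at $e$. Since $f'$ has a vertex outside $f$, by~\eqref{eq:closed} we can choose a coordinate $i=i(e,f)$ with
\begin{equation}\label{eq:axis}
\tp_i(f)<\tp_i(f').
\end{equation}
Put $\psi_i(e)=\tp_i(f)$. If $e$ is on $a$, this fixes one coordinate of $\psi(e)$. Otherwise it fixes two, which are different by~\eqref{eq:axis}. Call the remaining coordinates \df{free}, and in each of them take the larger of the values at $u$ and $v$. For both faces $f,f'$ of $K^+$ at $e$, we now have
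\begin{equation}\label{eq:sandwich}
\psi(u),\psi(v)\ \le\ \psi(e)\ \le\ \tp(f),\tp(f').
\end{equation}
For a cell $c\ne a$ of $K$, write $\tp(c)=\tp(\psi(c))$. By~\eqref{eq:sandwich}, this agrees with the earlier notation for faces, and it equals $\psi(e)$ for each edge cell of $e$.

\begin{claim}\label{cl:disjoint}
If $c,d\ne a$ are disjoint cells, then $\hull(\psi(c))$ and $\hull(\psi(d))$ are disjoint.
\end{claim}
\noindent\textit{Proof of Claim~\ref{cl:disjoint}.}
Say that a site $s$ is \df{below} a cell $c$ if $\psi(s)\le\tp(c)$. A vertex below a face lies on that face, by~\eqref{eq:closed}. A vertex below an edge cell of $e$ lies on both faces of $K^+$ at $e$, so it is an end of $e$. Since $K$ is simple and its facial cycles are induced, it follows that
\begin{equation}\label{eq:ends}
\text{an edge of $K-e_0$ whose ends are both below a cell belongs to that cell.}
\end{equation}
Suppose that the two hulls meet. By Lemma~\ref{lem:pigeon}, we may assume that some site $s\in d$ is below $c$. As $s\notin c$, statements~\eqref{eq:sandwich} and~\eqref{eq:ends} show that $s$ is not an edge. So $s$ is a vertex, and $c$ is $\{e\}$ or $\{e,t\}$ for an edge $e=st$. Every point of $\hull(\psi(c))$ is at least $\psi(t)$. Since the hulls meet, $t$ is below $d$. But $s$ is below $d$ as well, so $e\in d$ by~\eqref{eq:ends}, a contradiction.\hfill$\triangle$

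\medskip\noindent\textbf{The fourth coordinate.}
Put $h(p)=h(q)=-1$. Give the other vertices of $a$ distinct values of $h$ in $(-1,0)$, and the remaining vertices of $K$ distinct values in $(0,1)$. Put $h(e)=0$ for the edges of $a$. Any other edge has an end outside $a$, so we can give it a positive value strictly between the values of its ends. Thus the sites of $a$ are exactly those with $h\le0$.

\medskip\noindent\textbf{Points and boxes.}
Let $\delta>0$ be small. For a vertex $v$, put $\varphi(v)=(\psi(v),h(v))$. For an edge $e$, obtain $\varphi(e)$ from $(\psi(e),h(e))$ by adding $\delta$ to each coordinate $i(e,f)$ and subtracting $\delta$ from each free coordinate. For a face $f\ne a,b$, let $R(f)$ be the hull of the points of its vertices, extended by $\delta$ in all eight directions and intersected with $Q$. Finally, put
\[
R(a)=Q\cap\{x_4\le0\},\qquad R(b)=Q\cap\{x_3\le\tp_3(b)+\delta\}.
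\]

For every cell $c\ne a$, the projection of $R(c)$ to the first three coordinates lies within $\delta$ of $\hull(\psi(c))$ in each coordinate. This includes $b$, because $p,q\in b$ gives $\hull(\psi(b))=[-1,1]^2\times[-1,\tp_3(b)]$. A cell disjoint from $a$ has its box in $\{x_4>0\}$. So for small $\delta$, Claim~\ref{cl:disjoint} gives (F2).

Now consider an edge $e=uv$ of $K-e_0$. Its ends differ in all four coordinates. Hence $\varphi(e)$ lies strictly between them in each free coordinate, and also in the fourth if $e$ is not on $a$. Let $f\ne a$ be a face at $e$, and let $i=i(e,f)$. Then $\varphi_i(e)=\tp_i(f)+\delta$, which is less than $1$ by~\eqref{eq:axis}. This is the level of the upper facet of $R(f)$ on axis $i$, and no vertex of $f$ reaches it. For $f=b$, note that~\eqref{eq:axis} forces $i=3$.

In each other coordinate, $\varphi(e)$ lies strictly between two vertices of $f$. Two cases of this remain to be checked.
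\begin{itemize}
\item If $e$ has a second face $f'\ne a$ and $j=i(e,f')$, then $\psi_j(u)<\tp_j(f')+\delta<\tp_j(f)$.
\item If $e$ is on $a$, then $h(u)<h(e)=0$, and $f$ has a vertex outside $a$, where $h$ is positive.
\end{itemize}
So $\varphi(e)$ lies in the interior of $Q$ and in the relative interior of that facet of $R(f)$. If $e$ is on $a$, it also lies in the relative interior of the facet $x_4=0$ of $R(a)$, which contains no vertex. This proves (F3), and with it (F1).

To finish, apply to the third axis an increasing homeomorphism of $[-1,1]$ that sends $\tp_3(b)+\delta$ to $0$. This preserves (F1)--(F3) and gives $R(b)$ the required form.
\end{proof}

\subsection{Assembling the Representation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Represent the digon with vertices $p,q$, edges $e,e'$ and faces $a,b$ by
\begin{align*}
\varphi(p)&=(2,-2,-1,-1), & \varphi(e)&=(0,0,0,0), & R(a)&=[-3,3]^3\times[-2,0],\\
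\varphi(q)&=(-2,2,-1,-1), & \varphi(e')&=(1,1,-2,-2), & R(b)&=[-3,3]^2\times[-2,0]\times[-3,3].
\end{align*}
Conditions (F1) and (F3) hold by inspection. The third axis separates each of $\{e\}$ and $\{e'\}$ from all cells disjoint from it. The first separates $\{e,q\}$ from $\{e',p\}$, and the second separates $\{e,p\}$ from $\{e',q\}$. So (F2) holds too.

By Lemmas~\ref{lem:decomp}--\ref{lem:rigid}, every 2-connected plane graph has a framed representation. Faces with a common vertex get intersecting boxes by (F1). Faces without one are disjoint cells and get disjoint boxes by (F2). Lemma~\ref{lem:faces} now gives the upper bound.

For the lower bound, let $T_k$ be the complete graph on $2k$ vertices minus a perfect matching. Its boxicity is $k$~\cite{Rob69}: any two missing edges span an induced 4-cycle, so they cannot be separated on the same axis. Take the six facets of a 3-dimensional cube as points, and let each of its eight vertices be the country formed by its three facets. The incidence graph is planar, and two countries are disjoint exactly when their vertices are antipodal. Thus $T_4$ is a map graph.
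\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is Theorem~\ref{thm:plane} in the language of Section~\ref{sec:maps}. For (ii), the optimal 1-planar graphs are the graphs obtained from 3-connected plane quadrangulations by adding both diagonals to every face; see~\cite{Suz10,AEKPTU15}. Such a graph is the intersection graph of the faces of the dual $K$ of its quadrangulation. So it is a map graph, and the cube gives $T_4$. To delete a vertex, make the corresponding face of $K$ the outer face and place each vertex $v$ of $K$ at $(\ell_1(v),\ell_2(v),\ell_3(v))$. By Lemmas~\ref{lem:levels} and~\ref{lem:pigeon}, the hulls of two inner faces meet exactly when the faces share a vertex.
\end{proof}

\section{Representations of Map Graphs on Surfaces}

We turn to Theorem~\ref{thm:genus}, starting with the lower bound. Logarithms are to base two.

\subsection{Map Graphs with Large Boxicity}

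\begin{lemma}\label{lem:lower}
For all large $g$, some map graph on a surface of Euler genus at most $g$ has boxicity $\lfloor g/(4\log g)\rfloor$.
\end{lemma}
\begin{proof}
Let $k=\lfloor g/(4\log g)\rfloor$ and $m=\lceil\log k\rceil+1$. A set of $2m$ points has $\binom{2m}{m}\ge2^m\ge2k$ subsets of size $m$. Choose $k$ complementary pairs of them as countries. Two countries are disjoint only if they are complementary, so the intersection graph is $T_k$. The incidence graph has $2km\le g$ edges, and every graph embeds in an orientable surface whose Euler genus is at most its number of edges.
\end{proof}

\subsection{Separating Orders from Planar Layers}

Fix a hypergraph $H$ whose incidence graph $B$ is embedded in a surface of Euler genus $g\ge1$. We may assume that every point lies in a country. In each component of $B$, take a breadth-first tree rooted at a country. The \df{depth} of a vertex is its distance from the root, so countries have even depth and points have odd depth.

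\begin{lemma}\label{lem:layers}
There is a set $X$ of at most $10g$ vertices of $B$ such that the vertices outside $X$ at any five consecutive depths induce a planar graph.
\end{lemma}
\begin{proof}
We use homology modulo two. The first homology group of the surface has dimension $g$. It carries the bilinear intersection form, which is zero on any two disjoint cycles.

Define the depth of an edge as the larger depth of its ends. Go through the non-tree edges in order of nondecreasing depth, and keep the fundamental cycle of an edge if its homology class is independent of those already kept. At most $g$ cycles are kept. For a cycle kept at depth $t$, put into $X$ its vertices of depth at least $t-4$. There are at most ten of these.

Let $W$ be the graph induced by the vertices outside $X$ at depths $j-4,\dots,j$. Every cycle of $W$ is a sum of fundamental cycles of edges of depth at most $j$. It is therefore homologous to a sum of cycles kept at depth at most $j$, and all of these are disjoint from $W$. So the intersection form vanishes on every pair of cycles of $W$, equal or not. By the classification of compact surfaces, each component of a regular neighborhood of $W$ is a sphere with holes. Hence $W$ is planar.
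\end{proof}

\begin{lemma}\label{lem:thirteen}
There are $13$ linear orders of $U\setminus X$ such that any two disjoint countries outside $X$, restricted to $U\setminus X$, are separated by one of them.
\end{lemma}
\begin{proof}
For even $j$, consider the countries outside $X$ at depths $j$ and $j+2$. Their points have depth $j-1$, $j+1$ or $j+3$. By Lemma~\ref{lem:layers} and Corollary~\ref{cor:main}(i), four orders of the points outside $X$ at these depths separate all disjoint pairs of these countries. Different values of $j$ in the same residue class modulo $6$ involve disjoint sets of points, so their orders can be concatenated and then extended arbitrarily to $U\setminus X$. The three even residue classes give twelve orders. A thirteenth order, sorting the points by depth, separates countries whose depths differ by at least four.
\end{proof}

It remains to restore $X$. Giving each of its members an order of its own would be too expensive, so we first show that few countries depend on much of $X$.

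\begin{lemma}\label{lem:count}
Let $Z$ be a set of vertices in a simple graph of Euler genus at most $g$, and let $s\ge6$ be an integer. At most $6(|Z|+g)/(s-5)$ vertices have more than $s$ neighbors in $Z$.
\end{lemma}
\begin{proof}
Suppose that there are $m$ such vertices. Together with $Z$ they span at least $m(s+1)/2$ edges. By Euler's formula they span at most $3(|Z|+m+g)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Lemma~\ref{lem:lower}, it suffices to show that $\pi(H)=\Oh(g/\log g)$ for $g\ge2$; smaller genus is covered by adding a handle. Let $X$ be as in Lemma~\ref{lem:layers}. Let $A$ be the set of points that belong to $X$ or lie in more than six countries of $X$. Call the other points \df{ordinary}, and put $Z=X\cup A$. Lemma~\ref{lem:count} gives $|Z|\le10g+66g=76g$.

The \df{trace} $\sigma(y)\subseteq Z$ of a country $y$ consists of
\begin{itemize}
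\item the points of $y$ in $A$,
\item the countries in $X$ that share an ordinary point with $y$, and
\item the country $y$ itself, if $y\in X$.
\end{itemize}
Let $s=\max\{6,\lfloor(\log g)/24\rfloor\}$ and $k=6s+1$. A country is \df{heavy} if its trace has more than $k$ elements, and \df{light} otherwise.

\medskip\noindent\textbf{Heavy countries.}
Number the countries of $X$ at each ordinary point. For $t=1,\dots,6$, form a simple minor $B_t$ of $B$ by contracting every ordinary point into its $t$-th such country, if there is one. Each element of $\sigma(y)$ other than $y$ is adjacent to $y$ in some $B_t$. So a heavy country has more than $s$ neighbors in $Z$ in one of these six graphs. By Lemma~\ref{lem:count}, there are $\Oh(g/\log g)$ heavy countries. For each of them, take an order that starts with its points. This order separates it from every country disjoint from it.

\medskip\noindent\textbf{Light countries.}
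We need a family $\mathcal Y$ of subsets of $Z$ such that, for all disjoint $S,T\subseteq Z$ of size at most $k$, some $Y\in\mathcal Y$ contains $S$ and avoids $T$. A uniformly random subset works for a given pair with probability at least $4^{-k}$, and there are at most $(|Z|+1)^{2k}$ pairs. By the union bound, such a family exists with
\[
|\mathcal Y|\le\big\lceil 4^k\cdot 2k\ln(|Z|+1)\big\rceil=\Oh(\sqrt g\,\log^2 g).
\]
For each $Y\in\mathcal Y$ we take $27$ orders of $U$.
\begin{enumerate}[(a)]
\item For each order of Lemma~\ref{lem:thirteen} and for its reverse, list $A\cap Y$, then the ordinary points in that order, and then $A\setminus Y$. (Moving a clique to the end of an axis in this way is a device used in~\cite{EJ13}.)
\item List first the points of $A\cap Y$ and the ordinary points that lie in some country of $Y$, and then all other points.
\end{enumerate}

Let $x$ and $y$ be disjoint light countries. If neither is in $X$, choose $Y$ containing $x\cap A$ and avoiding $y\cap A$. One of the orders in (a) puts the ordinary points of $x$ before those of $y$, and so separates $x$ from $y$.

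Otherwise, say $x\in X$. The subset $\{x\}\cup(x\cap A)$ of $\sigma(x)$ is disjoint from $\sigma(y)$, because $x$ and $y$ have no common point. Choose $Y$ containing this subset and avoiding $\sigma(y)$. In order (b), the first block contains every point of $x$. It contains no point of $y$, by the definition of $\sigma(y)$.

All disjoint pairs are now separated, and we have used $\Oh(g/\log g)+27|\mathcal Y|=\Oh(g/\log g)$ orders.
\end{proof}

\section{Conclusion and Open Questions}

Letting countries touch in points raises the maximum boxicity from three to exactly four in the plane, and from $\Theta(\sqrt{g\log g})$ to $\Theta(g/\log g)$ on surfaces of Euler genus $g$. Our results leave the following questions open.

\begin{enumerate}
\item Does every 1-planar graph have boxicity at most four? Theorem~\ref{thm:plane} covers drawings in which the four ends of every crossing pair of edges are mutually adjacent. It does not cover all their subgraphs, since deleting edges can increase boxicity.

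\item What is the maximum boxicity for Euler genus $g$ when at most $d$ countries meet at a point? The answer must pass from $\Theta(\sqrt{g\log g})$ at $d=3$ to $\Theta(g/\log g)$ for large $d$.

\item What is the exact maximum for map graphs on the torus? Even for toroidal graphs, the bounds we know of are four and six~\cite{EJ13,Esp17}.
\end{enumerate}

\end{document}
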